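\documentclass[10pt]{article}

\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{geometry}
\usepackage{hyperref}

\title{A relation on $(\omega,<)$ whose degree spectrum on a cone\\ is not closed under joins}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\mc}[1]{\mathcal{#1}}
\DeclareMathOperator{\DgSp}{DgSp}
\DeclareMathOperator{\Jn}{Join}
\DeclareMathOperator{\rank}{rank}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{innerpreview}{Theorem}
\newenvironment{announce}[1]
  {\renewcommand{\theinnerpreview}{\ref{#1}}\begin{innerpreview}}
  {\end{innerpreview}}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}

\begin{document}

\maketitle

\begin{abstract}
The degree spectrum of a relation on a structure collects the Turing degrees that the relation takes in computable copies of the structure. The familiar spectra, such as the c.e.\ degrees and the $\Delta^0_2$ degrees, are closed under joins. It has been open whether this is true of every ``natural'' relation, that is, of every degree spectrum on a cone. We show that it is not. Relative to every oracle, the spectrum of an explicit function on $(\omega,<)$, introduced by Damaj and Harrison-Trainor, contains two degrees with no least upper bound in the spectrum. The joins of $n$ of its members form a strictly increasing hierarchy, and the union of this hierarchy is not the degree spectrum on a cone of any relation. We also show that closure under joins has no Borel characterization, and that it fails for spectra reaching arbitrarily high in the hyperarithmetic hierarchy.
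\end{abstract}

\section{Introduction}

Consider a computable structure $\mc{A}$ together with a relation $R$ which is not part of its language. Two computable presentations of $\mc{A}$ may disagree about how hard $R$ is to compute. For instance, the successor relation is computable in the usual presentation of $(\omega,<)$, while in others it computes the halting problem. Harizanov's degree spectrum records all of the possibilities.

\begin{definition}
The \emph{degree spectrum} $\DgSp_{\mc{A}}(R)$ consists of the Turing degrees of the sets $\varphi(R)$, where $\varphi$ is an isomorphism from $\mc{A}$ onto a computable structure.
\end{definition}

Little can be said about how the degrees in an arbitrary spectrum are ordered. Khoussainov and Shore \cite{KS98} showed that every finite partial order occurs. Their relations are produced by diagonalization, and the relations met in ordinary mathematics behave much better. Following a suggestion of Montalb\'an, Harrison-Trainor \cite{HT18} made this contrast precise by studying degree spectra \emph{on a cone}, meaning relative to all sufficiently powerful oracles. Some regularity then appears. By a theorem of Harizanov \cite{Har91}, a nontrivial spectrum on a cone contains all of the c.e.\ degrees, and by \cite{HT18} one which is not contained in the $\Delta^0_2$ degrees contains all of the 2-CEA degrees.

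The standard examples of spectra on a cone are the c.e., $n$-c.e., $n$-CEA, $\Sigma^0_n$, and $\Delta^0_n$ degrees. Each is closed under joins. This is to be expected, since a structure which has room to code either of two sets usually has room to code them side by side. The following question goes back to Harrison-Trainor's monograph \cite{HT18}.

\begin{question}\label{q:main}
Is every degree spectrum on a cone closed under joins? Is it at least an upper semilattice under Turing reducibility?
\end{question}

The known irregularities of spectra on a cone concern the way different spectra compare with each other. There are incomparable spectra inside the d.c.e.\ degrees \cite{HT18}. Wright \cite{Wri18} asked whether a spectrum on $(\omega,<)$ can lie strictly between the c.e.\ degrees and the $\Delta^0_2$ degrees. Bazhenov, Kaloci\'nski, and Wroc{\l}awski \cite{BKW22} built one that does, and Damaj and Harrison-Trainor \cite{DHT24} found examples which remain intermediate on a cone.

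We answer both parts of Question \ref{q:main} negatively. The counterexample is the first example of \cite{DHT24}. Let $L_k$ denote $k$ consecutive points permuted in a cycle, and let $f_0$ be the permutation of $\omega$ obtained by laying out
\[ L_1\,L_1\,L_2\,L_1\,L_3\,L_2\,L_4\,L_1\,L_5\,L_2\,L_6\,L_3\,L_7\cdots \]
from left to right. The lengths are $1,e_1,2,e_2,3,e_3,\ldots$, where $(e_k)$ is the sequence $1;\,1,2;\,1,2,3;\ldots$.

\begin{announce}{thm:example}
Relative to every oracle, the degree spectrum of $f_0$ on $(\omega,<)$ contains two degrees which have no least upper bound in the spectrum. Moreover, for each $n\geq 1$, some join of $n+1$ members of the spectrum is not a join of $n$ members.
\end{announce}

The proof is built on the \emph{coding sequences} of \cite{DHT24}. A coding sequence is a way of inserting points into a finite order so that the apparent values of the function switch back and forth between two states. Damaj and Harrison-Trainor showed that coding sequences for $f_0$ have length at most five. The reason is that a long sequence must keep certain pairs of points adjacent, and eventually cannot. They also sketch, after their Example 4.15, how to end a sequence early by forcing a change below it.

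We use this interference to tell one copy from several. Two copies of $(\omega,<)$ can each run a coding sequence of length five, with the steps of the two sequences interleaved. A single copy cannot imitate this, because whichever sequence it puts on the left will destroy the one on the right. To rule out least upper bounds, we divide the interleaved pattern into two halves, each of which a single copy can carry out. This gives two upper bounds, and a copy whose degree lay between the join and these bounds would have to carry out both halves.

In the rest of the paper we show that the failure is widespread and cannot easily be repaired. First, there is no simple test for it.

\begin{announce}{thm:trees}
To each tree $T\subseteq\omega^{<\omega}$ one can computably assign a function $f_T$ on $(\omega,<)$ whose degree spectrum on a cone is closed under joins if $T$ is ill-founded, and is not an upper semilattice if $T$ is well-founded.
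\end{announce}

\noindent Second, it does not help to assume that the spectrum is large.

\begin{announce}{thm:high}
For each countable ordinal $\alpha$ there is a relation whose degree spectrum on a cone contains all of the $\Delta^0_\alpha$ degrees and is not an upper semilattice.
\end{announce}

\noindent Third, one cannot always add just the missing joins, even by changing the structure.

\begin{announce}{thm:closure}
There is no relation on a countable structure whose degree spectrum on a cone is the closure of the degree spectrum of $f_0$ under finite joins.
\end{announce}

\noindent The only outside results used in the proofs are the determinacy of closed games and, for Theorem \ref{thm:high}, a standard theorem on pairs of structures.

\section{Preliminaries}

\subsection{Degree spectra on a cone}

A statement about an oracle $X$ holds \emph{on a cone} if there is a set $Z$ such that it holds for all $X\geq_T Z$. We relativize spectra as in \cite{HT18,DHT24}.

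\begin{definition}
For a relation $R$ on a countable structure $\mc{A}$, let $\DgSp^X_{\mc{A}}(R)$ be the set of degrees $\deg_T(\varphi(R)\oplus X)$, where $\varphi$ is an isomorphism from $\mc{A}$ onto an $X$-computable structure. For a function $f$ on $(\omega,<)$ we write $\DgSp^X(f)$, and we put
\[ \Jn^X_n(f)=\{\mathbf{d}_1\vee\cdots\vee\mathbf{d}_n : \mathbf{d}_i\in\DgSp^X(f)\},\qquad \Jn^X_\omega(f)=\bigcup_{n\geq 1}\Jn^X_n(f).\]
\end{definition}

Each $\Jn_n^X(f)$ is itself a spectrum, namely that of $f$ on $n$ disjoint copies of $(\omega,<)$ named by unary predicates. If $\mc{L}$ is a copy of $(\omega,<)$, then $f^{\mc{L}}$ is the image of $f$ under the unique isomorphism. When $f$ and $\mc{L}$ are $X$-computable, $f^{\mc{L}}\leq_T X'$.

Copies have domain $\omega$. When we work relative to $X$, all Turing functionals have access to $X$. A computation whose oracle is a finite partial function converges only if all of its queries lie in the domain of that function. We write $g\subseteq\Phi^h$ to mean that $\Phi^h(x)$ converges to $g(x)$ for every $x$ in the domain of $g$.

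\subsection{Notation and definitions}

Let $f\colon\omega\to\omega$. A \emph{cut} of $f$ is a number $m$ such that $f$ maps each of $[0,m)$ and $[m,\infty)$ into itself. If there are infinitely many cuts, then $f$ is a \emph{block function} \cite{BKW22}, and the intervals between consecutive cuts are its \emph{blocks}. The \emph{type} of a block $I$ is the isomorphism type of $(I,<,f)$. We write $\alpha_f$ for the sequence of types of the blocks of $f$. The \emph{loop} $L_k$ is the type of $[0,k)$ with the map $x\mapsto x+1 \bmod k$.

An \emph{embedding} of a union of blocks is a strictly increasing map from it into $\omega$ which commutes with $f$. An embedding sends each block into a single block, because a cut separating the image would pull back to a cut inside the original block.

Call a finite linear order $E$ \emph{complete} if $|E|$ is a cut. Identifying $E$ with $[0,|E|)$ gives each element a \emph{position}, and gives $E$ a function $f^E\colon E\to E$ and a division into blocks. We write $E\subseteq E'$ when $E$ is a suborder of $E'$. For complete orders, we write
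\[ E\sqsubseteq E' \quad\text{if}\quad E\subseteq E' \text{ and } f^E\subseteq f^{E'}.\]
In this case the map from positions in $E$ to positions in $E'$ is an embedding. A \emph{chain} is a sequence $E_0\subseteq E_1\subseteq\cdots$ of complete orders.

\begin{lemma}\label{lem:position}
Let $E\subseteq E'$ be complete, and let $K$ be an interval of both orders and a block of one of them. If no element of $E'\setminus E$ is below $K$, then $f^E$ and $f^{E'}$ agree on $K$.
\end{lemma}
\begin{proof}
The set $K$ occupies the same positions in both orders, and these positions form a block.
\end{proof}

\begin{lemma}\label{lem:place}
Suppose that every type occurring in $f$ occurs infinitely often. Let $E$ be a finite linear order and $N\leq|E|$ a cut. Divide the elements after the first $N$ into nonempty intervals $P_1<\cdots<P_m$, and let $J_1,\ldots,J_m$ be types occurring in $f$. Using $\alpha_f$, we can compute a complete $E'\supseteq E$, with the same first $N$ elements, in which each $P_i$ is an interval whose least element begins a block of type $J_i$.
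\end{lemma}
\begin{proof}
For $i=1,\ldots,m$, find a block of type $J_i$ beyond all positions assigned so far, and give $P_i$ consecutive positions starting at the first point of that block. Fill the vacant positions, up to a large enough cut, with new elements.
\end{proof}

We say that $P_i$ has been \emph{placed on} $J_i$. A block which is placed on its own type is \emph{kept}. It is still a block, and the values of the function on it have not changed.

\section{Degrees without a least upper bound}

In this section we isolate some properties of a block function which make its coding sequences interfere. We first describe a pattern of changes that $n$ copies of $(\omega,<)$ cannot produce. We then show that $n+1$ copies can produce it, and that each of two halves of it needs only one copy. A priority argument turns this into a statement about degrees. Finally, we check that $f_0$ has the required properties.

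\subsection{Interleaving coding sequences}

\begin{definition}\label{def:brittle}
A block function $f$ is \emph{brittle} if the following hold.
\begin{enumerate}[label=(B\arabic*)]
\item Every type which occurs in $f$ occurs infinitely often, and infinitely many of these types are loops.
\item There is no infinite sequence of blocks of strictly increasing size, each embedding into the next.
\item If $I<J$ are consecutive blocks and $h$ is an embedding of $I\cup J$ with $h(\min J)=h(\max I)+1$, then $h(\max I)=\max I$.
\item Blocks of equal size have the same type. If $K$ is a proper subinterval of a block $J$ and has the size of some block, then there are adjacent points $x\in K$ and $z\in J\setminus K$ whose images under every embedding of $J$ are adjacent.
\end{enumerate}
\end{definition}

Until Section \ref{sec:example}, fix a brittle $f$. The next lemma develops the analysis of vulnerable links in \cite[Theorem 3.7]{DHT24}. It says that in the middle of a long coding sequence, the coding location cannot be moved to the right without changing the function.

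\begin{lemma}\label{lem:fragile}
Let $E_0\subseteq E_1\subseteq E_2\subseteq E_3$ be complete, with $E_0\sqsubseteq E_3$ and $E_1\sqsubseteq E_2$. Let $K\subseteq E_0$ be a block of $E_1$ and an interval of $E_3$, and suppose that $f^{E_0}$ and $f^{E_1}$ differ on $K$. Then no element of $E_2\setminus E_1$ is below $K$.
\end{lemma}
\begin{proof}
The set $K$ is an interval of all four orders. By Lemma \ref{lem:position}, some element of $E_1\setminus E_0$ is below $K$. So each element of $K$ has a larger position in $E_3$ than in $E_0$. If $K$ met two blocks of $E_0$, it would contain $\max I$ and $\min J$ for some consecutive blocks $I<J$ of $E_0$, and the embedding given by $E_0\sqsubseteq E_3$ would violate (B3). Hence $K$ lies in one block $J$ of $E_0$.

If $K=J$, then by (B4) $K$ has the same type in $E_0$ as in $E_1$, and the two functions agree on it. So $K$ is a proper subinterval of $J$. By (B4) there are $x\in K$ and $z\in J\setminus K$ which are adjacent in $E_3$, and therefore in $E_1$ and $E_2$. Since $K$ is a block of $E_1$, these points lie in consecutive blocks of $E_1$. Now (B3), applied to $E_1\sqsubseteq E_2$, shows that $x$ has the same position in $E_1$ and $E_2$.
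\end{proof}

\begin{definition}
Let $w=w_0w_1\cdots$ be an infinite word. A sequence $(g_t)$ of finite functions \emph{spells} $w$ if for all $u<t$,
\[ g_u\subseteq g_t \iff w_u=w_t.\]
Chains $(E^1_t),\ldots,(E^n_t)$ \emph{jointly spell} $w$ if the functions $f^{E^1_t}\oplus\cdots\oplus f^{E^n_t}$ spell $w$.
\end{definition}

An infinite coding sequence in the sense of \cite{DHT24} is essentially a chain spelling $0101\cdots$. We use a different word. For $n\geq1$, let $w^{(n)}$ consist of the letter $0$ followed by infinitely many \emph{rounds}, where round $q\geq 0$ is
\[ a_0\,0\,a_1\,0\cdots a_n\,0\;\,a_0\,0\,a_1\,0\cdots a_n\,0 \qquad\text{with } a_k=q(n+1)+k+1.\]
We say that $a_k$ has \emph{colour} $k$. For example, $w^{(1)}=0\;1\,0\,2\,0\,1\,0\,2\,0\;3\,0\,4\,0\,3\,0\,4\,0\cdots$. Each nonzero letter occurs twice, and every other letter of its round occurs in between.

\begin{theorem}\label{thm:obstruction}
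No $n$ chains jointly spell $w^{(n)}$.
\end{theorem}
\begin{proof}
Suppose that $(E^1_t),\ldots,(E^n_t)$ jointly spell $w=w^{(n)}$. Call $t$ a \emph{home time} if $w_t=0$. Then $E^i_u\sqsubseteq E^i_t$ for all $i$ and all home times $u<t$.

Take a block $I$ of some $E^i_0$. As $t$ runs through the home times, the blocks of $E^i_t$ containing $I$ form an increasing sequence of sets, each embedding into the next. By (B2) this sequence is eventually constant. Call its final value a \emph{stable block} of the $i$th chain. There are finitely many choices of $i$ and $I$, so all of these sequences are constant from some home time $t^*$ on. A stable block carries the same function at all home times $t\geq t^*$. Since there are arbitrarily late home times, it is an interval at all times $t\geq t^*$.

Consider a round which begins after $t^*$. Let $a$ be one of its nonzero letters, occurring at times $u_a<v_a$. Because $w_{u_a}\neq w_0$, one of the chains has a stable block $K_a$ on which the function at time $u_a$ differs from the function at the home times. Because $w_{u_a}=w_{v_a}$, the same holds at time $v_a$.

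The round has $n+1$ nonzero letters, so there are $a\neq b$ for which $K_a$ and $K_b$ belong to the same chain, say $(E_t)$. Both are blocks of $E_{t^*}$. By symmetry we may assume that $K_b$ is equal to $K_a$ or lies to its left. Apply Lemma \ref{lem:fragile} to $K_a$ and
\[ E_{u_a}\subseteq E_{u_a+1}\subseteq E_{v_a-1}\subseteq E_{v_a}.\]
It shows that nothing is inserted below $K_a$, and hence nothing below $K_b$, between the home times $u_a+1$ and $v_a-1$. By Lemma \ref{lem:position}, the function on $K_b$ does not change during this period. But one of the times $u_b$, $v_b$ falls within it, contrary to the choice of $K_b$.
\end{proof}

\subsection{Coding in several copies}

Fix $n\geq 1$ and let $w=w^{(n)}$. For $k\leq n$, let $v^k$ be the result of replacing by $0$ every nonzero letter of $w$ whose colour is not $k$. Using (B1), fix an $\alpha_f$-computable sequence $\ell_0<\ell_1<\cdots$ such that each loop $\Lambda_a=L_{\ell_a}$ occurs in $f$.

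\begin{definition}
Let $N$ be a cut and $v$ an infinite word over $\omega$. A chain $(E_t)$ is a \emph{$v$-chain over $N$} if all of the $E_t$ have the same first $N$ elements, and there is a further element $p\in E_0$, the \emph{anchor}, which for every $t$ begins a block of type $\Lambda_{v_t}$ in $E_t$.
\end{definition}

Thus $v_t$ can be read from the size of the orbit of the anchor under $f^{E_t}$.

\begin{lemma}\label{lem:chains}
Given a cut $N$, we can compute from $\alpha_f$ the following chains over $N$:
\begin{enumerate}[label=(\alph*)]
\item for each $k\leq n$, a $v^k$-chain with $E_u\sqsubseteq E_t$ whenever $u<t$ and $v^k_u=v^k_t$;
\item a $w$-chain with $E_u\sqsubseteq E_t$ whenever $u<t$ and $w_u=w_t=0$;
\item a $w$-chain with $E_u\sqsubseteq E_t$ whenever $u<t$ and $w_u=w_t\neq0$.
\end{enumerate}
\end{lemma}
\begin{proof}
In each case let $E_0$ be a complete order having a block $K_0$ of type $\Lambda_0$ after its first $N$ elements, and let $p=\min K_0$. Every step will use Lemma \ref{lem:place} with the current position of $p$ as the cut, so blocks below $p$ are never disturbed.

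Given an interval $P$ with least element $p$, to \emph{move $P$ to $a$} is to do the following. Place $P$ on $\Lambda_a$, and keep every block lying wholly above $P$. If the block containing $\max P$ has elements above $P$, place these leftover elements on $\Lambda_0$.

(a) When $v^k_{t+1}=v^k_t$, let $E_{t+1}=E_t$. With such repetitions removed, $v^k$ has the form $0\,a\,0\,a\,0\,a'\,0\,a'\,0\cdots$ for distinct letters $a,a',\ldots$. So suppose that $K_0$ is a block of type $\Lambda_0$ in $F_0$. It is enough to find $F_0\subseteq F_1\subseteq\cdots\subseteq F_4$ such that
\[ F_0\sqsubseteq F_2\sqsubseteq F_4,\qquad F_1\sqsubseteq F_3,\]
and $p$ begins a block of type $\Lambda_a$ in $F_1$ and $F_3$, while $K_0$ is a block in $F_2$ and $F_4$.
\begin{itemize}
\item To get $F_1$, move $K_0$ to $a$. Let $K\supseteq K_0$ be the block of $F_1$ which begins with $p$.
\item To get $F_2$, move $K$ to $0$. Let $P\supseteq K$ be the union of the blocks of $F_2$ which meet $K$.
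\item To get $F_3$, move $P$ to $a$.
\item The blocks of $F_2$ which make up $P$ are still intervals of $F_3$. To get $F_4$, place each of them on the type it had in $F_2$, and treat the elements above $P$ as in a move.
\end{itemize}
The blocks of $F_0$ other than $K_0$, those of $F_1$ other than $K$, and those of $F_2$ outside $P$ are unchanged in all later steps. The set $K_0$ is an initial interval of $K$, so it is a block of type $\Lambda_0$ in $F_2$. The set $K$ is an initial interval of $P$, so it is a block of type $\Lambda_a$ in $F_3$. The blocks in $P$ are restored in $F_4$. This gives all of the required relations.

(b) Obtain $E_{t+1}$ by moving $K_0$ to $w_{t+1}$. A block disjoint from $K_0$ is never changed, and $K_0$ is a block of type $\Lambda_0$ whenever $w_t=0$.

(c) Let $K_a$ be the block beginning with $p$ at the first occurrence of the letter $a$. Obtain $E_{t+1}$ by moving $K_m$ to $w_{t+1}$, where $m=\max\{w_0,\ldots,w_t\}$. Letters first occur in increasing order, so each $K_a$ is an initial interval of $K_{a+1}$. Hence $K_a$, once defined, remains an interval forever.

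A block which is disjoint from the current $K_m$ is unchanged at the next step. It does not contain $p$, so it is also disjoint from $K_{m+1}$ if that set is defined at this step. By induction, it is never changed. At the first occurrence of $a$, this applies to every block except $K_a$. At the second occurrence, $K_a$ is an interval of size $\ell_a$ beginning with $p$, so it is once more a block of type $\Lambda_a$.
\end{proof}

\subsection{From chains to degrees}\label{sec:construction}

\begin{theorem}\label{thm:main}
Let $f$ be brittle, $X\geq_T\alpha_f$, and $n\geq1$. There are $\mathbf{a}_0,\ldots,\mathbf{a}_n,\mathbf{c}_0,\mathbf{c}_1\in\DgSp^X(f)$, with $\mathbf{a}_0\vee\cdots\vee\mathbf{a}_n\leq\mathbf{c}_0,\mathbf{c}_1$, such that no $\mathbf{d}\in\Jn_n^X(f)$ satisfies
\[ \mathbf{a}_0\vee\cdots\vee\mathbf{a}_n\;\leq\;\mathbf{d}\;\leq\;\mathbf{c}_0,\mathbf{c}_1.\]
\end{theorem}

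We will use the construction again in Section \ref{sec:closure}, so we first describe it for an arbitrary list of requirements $Q_0,Q_1,\ldots$. We build $X$-computable orders $\mc{B}_0,\ldots,\mc{B}_n,\mc{C}_0,\mc{C}_1$. The order $\mc{B}_k$ uses the $v^k$-chains of Lemma \ref{lem:chains}(a), while $\mc{C}_0$ and $\mc{C}_1$ use the chains of (b) and (c) respectively. At each stage these orders are finite and complete. Let $G_s$ be the join of the functions on $\mc{B}_0,\ldots,\mc{B}_n$ at the start of stage $s$, and let $H^j_s$ be the function on $\mc{C}_j$ at that time.

Requirements are met by \emph{attempts}. Attempt $r$ begins at stage $r$ in Phase $0$, and is \emph{live} until it is cancelled. It has one chain for each of the $n+3$ orders. While it is live and in Phase $t$, the term $E_t$ of each chain is an initial segment of the corresponding order. Each requirement comes with an $X$-computable \emph{test}, uniformly in its index. At each stage the test examines the construction so far and, for a given attempt, either fails or succeeds and returns some data.

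\medskip
\noindent\textbf{Construction:} The orders begin empty, and new elements are always the least unused numbers. Stage $s$ has two steps.
\begin{enumerate}
\item If the test succeeds for some live attempt, let $r$ be the earliest one, and say that it is in Phase $t$. Record the data, cancel all later attempts, and \emph{advance} $r$ to Phase $t+1$. In each order, insert elements to turn the initial segment $E_t$ into $E_{t+1}$. Then use Lemma \ref{lem:place}, with the cut $|E_{t+1}|$, to place each of the old blocks above $E_t$ on its old type.
\item Begin attempt $s$, assigning it to the first requirement which has no live attempt. For each order, take the appropriate chain over the current size $N$ of that order, and add elements at the top so that the order becomes a copy of $E_0$.
\end{enumerate}

\noindent\textbf{Verification:} If attempt $r$ has a last phase $t$, put $\lambda(r)=w_t$. This includes attempts which are cancelled.

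\begin{lemma}\label{lem:verify}
The following hold for any choice of tests.
\begin{enumerate}
\item Suppose that an attempt leaves Phase $u$ at stage $s$ and Phase $t>u$ at stage $s'$, and that $w_u=w_t$. Then $G_s\subseteq G_{s'}$, and $H^j_s\subseteq H^j_{s'}$ for some $j\in\{0,1\}$.
\item Suppose that every attempt has a last phase. Then each requirement has an attempt which is never cancelled and for which the test fails at all large stages. The orders built are copies of $(\omega,<)$. The functions $G_s$ and $H^j_s$ converge pointwise to $G=\bigoplus_k f^{\mc{B}_k}$ and $H^j=f^{\mc{C}_j}$, and
\[ G\oplus X\equiv_T\lambda\oplus X\leq_T H^j\oplus X \qquad (j=0,1).\]
\end{enumerate}
\end{lemma}
\begin{proof}
Say that an attempt \emph{owns} the elements which are added as part of its chains. When it advances, each order consists of the elements which were present before the attempt began, followed by the elements it owns, followed by some further blocks. The first part is untouched and the blocks of the last part are kept. So the value of the function at an element can change only when its owner advances, and never changes if it has no owner.

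(1) Call the attempt $r$. No earlier attempt advances between stages $s$ and $s'$, since that would cancel $r$. The later attempts which were live at the start of stage $s$ are cancelled at that stage. Thus the only elements present at the start of stage $s$ whose values can change before stage $s'$ are those owned by $r$. Their values are restored in every order whose chain satisfies $E_u\sqsubseteq E_t$. By Lemma \ref{lem:chains} this is true of every $\mc{B}_k$, of $\mc{C}_0$ if $w_t=0$, and of $\mc{C}_1$ if $w_t\neq 0$.

(2) Suppose inductively that $Q_0,\ldots,Q_{e-1}$ have attempts which are never cancelled. Once these have stopped advancing, $Q_e$ has or receives an attempt which is never cancelled. That attempt advances whenever its test succeeds, so the test succeeds only finitely often.

An element added at stage $s$ gains predecessors only when an attempt $r\leq s$ advances. So each order, being infinite, has type $\omega$. Each of its finite initial segments is eventually in place, which gives the convergence.

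Let $t$ be the last phase of $r$. The anchor of $r$ in $\mc{C}_j$ has an orbit of size $\ell_{\lambda(r)}$ under $H^j$, so $\lambda\leq_T H^j\oplus X$. In the same way $G\oplus X$ computes $v^k_t$ for each $k$, and hence computes $\lambda(r)=\max_k v^k_t$.

Conversely, to compute $f^{\mc{B}_k}(z)$ from $\lambda\oplus X$, run the construction until $z$ appears. If $z$ has no owner, its present value is final. If $r$ owns $z$, continue until $r$ is in a phase $u$ with $w_u=\lambda(r)$. If $t$ is the last phase of $r$, then $v^k_u=v^k_t$, and so $E_u\sqsubseteq E_t$. Hence $f^{E_u}(z)$ is the final value.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
For all partial $X$-computable binary relations $\mc{L}_1,\ldots,\mc{L}_n$ and all functionals $\Phi,\Psi_0,\Psi_1$ we have the following requirement.
\begin{quote}
If each $\mc{L}_i$ is a copy of $(\omega,<)$ and $F=\bigoplus_i f^{\mc{L}_i}$, then $\Phi^F\neq\lambda$, or $\Psi_0^{H^0}\neq F$, or $\Psi_1^{H^1}\neq F$.
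\end{quote}
Suppose that attempt $r$ for this requirement is in Phase $t$ at stage $s$. The test looks for finite sets $D^1_t,\ldots,D^n_t$, containing the sets $D^1_{t-1},\ldots,D^n_{t-1}$ recorded in the previous phase if $t>0$, such that $\mc{L}_i$ makes $D^i_t$ a complete linear order and the function $g_t=\bigoplus_i f^{D^i_t}$ satisfies
\begin{equation}\label{eq:test}
\Phi^{g_t}(r)=w_t,\qquad g_t\subseteq\Psi_0^{H^0_s},\qquad g_t\subseteq\Psi_1^{H^1_s}.
\end{equation}
Here, and in the tests below, we consider only candidates with codes less than $s$ and run all computations for $s$ steps.

Suppose that $r$ advances infinitely often, and let $u<t$. If $w_u\neq w_t$, then $g_u\not\subseteq g_t$ by the first clause of \eqref{eq:test}. If $w_u=w_t$, let $s'$ be the stage at which $r$ leaves Phase $t$. By Lemma \ref{lem:verify}(1), there is a $j$ such that both $g_u$ and $g_t$ are contained in $\Psi_j^{H^j_{s'}}$. Their domains are nested, so $g_u\subseteq g_t$. Thus the chains $(D^i_t)$ jointly spell $w^{(n)}$, contradicting Theorem \ref{thm:obstruction}. So every attempt has a last phase, and Lemma \ref{lem:verify}(2) applies.

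Now suppose that the requirement is not met. Let $r$ be its uncancelled attempt and $t$ the last phase of $r$. Take $D^i_t$ to be a complete initial segment of $\mc{L}_i$, long enough to contain the previously recorded set and to cover the use of $\Phi^F(r)$. Then $g_t\subseteq F$ and $\Phi^{g_t}(r)=\lambda(r)=w_t$. Since $\Psi_j^{H^j}=F$ and $H^j_s$ converges to $H^j$, the other two clauses of \eqref{eq:test} hold for all large $s$. So the test succeeds at all large stages, a contradiction.

The degrees $\mathbf{a}_k=\deg_T(f^{\mc{B}_k}\oplus X)$ and $\mathbf{c}_j=\deg_T(H^j\oplus X)$ are therefore as required.
\end{proof}

\begin{corollary}\label{cor:hierarchy}
If $f$ is brittle and $X\geq_T\alpha_f$, then
\[ \DgSp^X(f)=\Jn^X_1(f)\subsetneq\Jn^X_2(f)\subsetneq\Jn^X_3(f)\subsetneq\cdots,\]
and none of these sets is an upper semilattice under Turing reducibility.
\end{corollary}
\begin{proof}
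In Theorem \ref{thm:main}, the degree $\mathbf{a}_0\vee\cdots\vee\mathbf{a}_n$ is not in $\Jn^X_n(f)$. A least upper bound in $\Jn^X_n(f)$ of $\mathbf{a}_0\vee\cdots\vee\mathbf{a}_{n-1}$ and $\mathbf{a}_n$ would lie below both $\mathbf{c}_0$ and $\mathbf{c}_1$, so there is none.
\end{proof}

\subsection{An example}\label{sec:example}

\begin{theorem}\label{thm:example}
The function $f_0$ is brittle. Hence, for every $X$, there are two degrees in $\DgSp^X(f_0)$ with no least upper bound in $\DgSp^X(f_0)$, and $\Jn^X_n(f_0)\neq\Jn^X_{n+1}(f_0)$ for all $n\geq 1$.
\end{theorem}
\begin{proof}
Condition (B1) is clear. An embedding takes a cycle onto a cycle of the same length, and the cycles of $f_0$ are its blocks. So an embedding takes each block onto a block of the same type, which gives (B2) and (B4).

The lengths of two consecutive blocks form a pair $(k,e_k)$ or $(e_k,k+1)$. Since $e_k\leq k$, no ordered pair arises twice. An embedding as in (B3) takes $I,J$ onto consecutive blocks with the same lengths, so it fixes them. Finally, $\alpha_{f_0}$ is computable, so Corollary \ref{cor:hierarchy} applies to every $X$.
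\end{proof}

\section{Many spectra which are not semilattices}

The function $f_0$ has very short coding sequences, and one might suspect that joins are missing only because its spectrum is small. We now give examples with much larger spectra.

\subsection{Inside the \texorpdfstring{$\Delta^0_2$}{Delta-2} degrees}

We build trees into block functions by a variant of the sandwich blocks of \cite[Theorem 4.17]{DHT24}. Fix a computable injection $c\colon\omega^{<\omega}\to\omega$ and let $m(\sigma)=2^{c(\sigma)+2}$. For nonempty $\sigma$, the \emph{sandwich} $S_\sigma$ is the type
\[ x+L_{m(\sigma\upharpoonright1)}+L_{m(\sigma\upharpoonright2)}+\cdots+L_{m(\sigma)}+y,\]
where $x\mapsto y$, and where $y\mapsto x$ if $|\sigma|$ is even and $y\mapsto y$ if $|\sigma|$ is odd. It is a single block because $x\mapsto y$.

Fix a computable list $V_0,V_1,\ldots$ of the sandwiches and the loops $L_{4j+3}$, in which each appears infinitely often and $V_i=L_{4j+3}$ only if $j\leq i$. Given a tree $T$, let $U_i=L_3$ if $V_i=S_\sigma$ for some $\sigma\notin T$, and let $U_i=V_i$ otherwise. Let $f_T$ have the blocks
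\[ L_3,\;U_0,\;L_7,\;U_1,\;L_{11},\;U_2,\;\ldots.\]
We call the displayed loops $L_3,L_7,L_{11},\ldots$ the \emph{markers}. The function $f_T$ satisfies (B1), and $\alpha_{f_T}$ is uniformly computable from $T$.

Recall that, given a presentation of $\alpha+1$, a set is \emph{$\alpha$-c.e.}\ if it has a computable approximation $Y_s$, with $Y_0$ empty, and a computable counter $o(e,s)\leq\alpha$ which is nonincreasing in $s$ and drops whenever $Y_s(e)$ changes.

\begin{theorem}\label{thm:trees}
Let $T\subseteq\omega^{<\omega}$ be a tree.
\begin{enumerate}
\item If $T$ is well-founded, then $f_T$ is brittle. So $\DgSp^X(f_T)$ is not an upper semilattice for any $X\geq_T T$.
\item If $T$ is well-founded of rank greater than $\alpha$, then on a cone the degree spectrum of $f_T$ contains all of the $\alpha$-c.e.\ degrees.
\item If $T$ is ill-founded, then on a cone the degree spectrum of $f_T$ consists of all of the $\Delta^0_2$ degrees, and so is closed under joins.
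\end{enumerate}
\end{theorem}
\begin{proof}
(1) The cycles of $f_T$ of length at least three are all intervals. Those of length $3 \bmod 4$ are the loop blocks, and the rest are the inner loops of sandwiches. So an embedding takes a loop block onto a block of the same type, and takes a sandwich into a sandwich. If $S_\sigma$ embeds into $S_\tau$, then $S_\tau$ has an inner loop of length $m(\sigma)$, and so $\sigma$ is an initial segment of $\tau$. Since $T$ is well-founded, (B2) follows.

Of any two consecutive blocks, exactly one is a marker. If one of them is a sandwich, the marker is the other. If they are loops of lengths $k,l$ in that order, the marker is the first when $k\geq l$ and the second otherwise. Now let $I,J,h$ be as in (B3), and let $I',J'$ be the blocks containing $h(I),h(J)$. The marker among $I,J$ is mapped onto a whole block. Hence $I'$ and $J'$ are distinct and consecutive, and $h(\max I)=\max I'$. By the rule just given, the pairs $I,J$ and $I',J'$ have markers of the same length on the same side. Different markers have different lengths, so $I'=I$. This proves (B3).

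Sandwiches have size $2 \bmod 4$, and the binary expansion of $|S_\sigma|$ determines $\sigma$. So the size of a block determines its type. Let $K\subsetneq J$ be as in (B4). Suppose that some cycle of length at least three meets both $K$ and $J\setminus K$. It contains adjacent points, one in each set, and every embedding keeps these adjacent. If there is no such cycle, then $J$ is a sandwich and $K$ consists of whole inner loops and at most one endpoint. But then $|K|$ is $0$ or $1 \bmod 4$, which is not the size of a block. This proves (B4).

(2) and (3). Let $X\geq_T T$, and let $Y=\lim_s Y_s$ be an $X$-computable approximation. Suppose that $X$ computes nonempty nodes $\sigma(e,s)\in T$ such that $\sigma(e,s+1)$ is a child of $\sigma(e,s)$ if $Y_{s+1}(e)\neq Y_s(e)$, and is equal to $\sigma(e,s)$ otherwise. In case (3) such nodes exist for every $Y$ as soon as $X$ computes a path through $T$. In case (2) they exist for every $Y$ which is $\alpha$-c.e.\ in $X$ as soon as $X$ computes the presentation of $\alpha+1$ and the relation $\rank(\sigma)\geq\beta$ for $\beta\leq\alpha$: we choose them to maintain $\rank(\sigma(e,s))\geq o(e,s)$.

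Build an order $\mc{L}$ as follows. At stage $e$, extend the order at the top so that it ends with a new block of type $S_{\sigma(e,e)}$, with endpoints $x_e$ and $y_e$. Whenever $Y_{s+1}(e)\neq Y_s(e)$ for some $s\geq e$, insert $m(\sigma(e,s+1))$ new elements just below $y_e$, place $[x_e,y_e]$ on $S_{\sigma(e,s+1)}$, and place each higher block on its old type. The only old value which changes is the value at $y_e$, which switches between $x_e$ and $y_e$.

Each element gains predecessors only finitely often, so $\mc{L}$ is an $X$-computable copy of $(\omega,<)$. The final value at $y_e$ equals its first value exactly when $Y(e)=Y_e(e)$, and all other elements keep their first values. Thus $f_T^{\mc{L}}\oplus X\equiv_T Y\oplus X$.
\end{proof}

The map $T\mapsto f_T$ is continuous, and the ill-founded trees form a complete analytic set. So we obtain:

\begin{corollary}
The set of block functions whose degree spectrum on a cone is closed under joins is $\boldsymbol{\Sigma}^1_1$-hard, and in particular is not Borel. The same holds for being an upper semilattice.
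\end{corollary}

\subsection{Beyond the \texorpdfstring{$\Delta^0_2$}{Delta-2} degrees}

To go higher we must leave $(\omega,<)$. We use the jump inversion method of Goncharov, Harizanov, Knight, McCoy, Miller, and Solomon, which rests on the following theorem. We state it in relativized form.

\begin{theorem}[\cite{AK90}, {\cite[Section 5]{GHKMMS05}}]\label{thm:pairs}
For each countable successor ordinal $\beta\geq2$ there are countable relational structures $\mc{P}_0,\mc{P}_1$ such that the following holds for all $X$ on a cone. A set $S\subseteq\omega$ is $\Delta^0_\beta(X)$ if and only if there is a uniformly $X$-computable sequence of structures whose $i$th term is isomorphic to $\mc{P}_{S(i)}$.
\end{theorem}

\begin{theorem}\label{thm:high}
For each countable ordinal $\alpha$ there is a relation $R$ on a countable structure $\mc{M}$ whose degree spectrum on a cone contains all of the $\Delta^0_\alpha$ degrees and is not an upper semilattice.
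\end{theorem}
\begin{proof}
Take $\mc{P}_0,\mc{P}_1$ for a successor ordinal $\beta\geq\max(\alpha,2)$. The structure $\mc{M}$ has two disjoint copies $V$ and $W$ of the set $\omega$, named by unary predicates. Further relations attach a separate structure to each pair from $V$ and to each element of $W$. The pair $(i,j)$ receives a copy of $\mc{P}_1$ if $i<j$, and a copy of $\mc{P}_0$ otherwise. An element of $W$ receives $\mc{P}_1$ if it is even, and $\mc{P}_0$ otherwise. Let $R$ consist of the graph of $f_0$ on $V$ and the pairs $(i,i)$ for even $i\in W$.

Let $X$ be in the cone of Theorem \ref{thm:pairs}, and let $Y$ be a Turing complete $\Delta^0_\beta(X)$ set. In an $X$-computable copy of $\mc{M}$, identify each of $V$ and $W$ with $\omega$, computably in $X$. The attached structures then define a $Y$-computable copy $\mc{L}$ of $(\omega,<)$ and an infinite, coinfinite set $Z\leq_T Y$. By Theorem \ref{thm:pairs}, every such pair $\mc{L},Z$ arises from some $X$-computable copy. Every degree contains an infinite, coinfinite set, so
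\[ \DgSp^X_{\mc{M}}(R)=\{\deg_T(f_0^{\mc{L}}\oplus Z\oplus X) : \mc{L}\cong(\omega,<) \text{ and } \mc{L},Z\leq_T Y\}.\]
Taking $\mc{L}$ to be the standard copy gives every degree between those of $X$ and $Y$. The members of the spectrum which compute $Y$ are exactly the members of $\DgSp^Y(f_0)$. By Theorem \ref{thm:example}, two of them have no least upper bound in $\DgSp^Y(f_0)$. All of their upper bounds compute $Y$, so they have none in $\DgSp^X_{\mc{M}}(R)$ either.
\end{proof}

\section{The closure under joins}\label{sec:closure}

Every level $\Jn_n^X(f)$ of the hierarchy is a degree spectrum. We now show that the union is not. A relation which can code all finite joins must be able to produce each word $w^{(n)}$, and it can then diagonalize against all levels at once.

\begin{theorem}\label{thm:closure}
Let $f$ be brittle, and let $R$ be a relation on a countable structure $\mc{M}$. Then $\DgSp^X_{\mc{M}}(R)\neq\Jn^X_\omega(f)$ for all $X$ on a cone.
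\end{theorem}
\begin{proof}
If $\mc{M}$ is finite, its spectrum is a single degree and Corollary \ref{cor:hierarchy} applies. So assume that $\mc{M}$ has domain $\omega$ and, replacing functions by their graphs, that its language is relational. All tuples below have distinct entries. Let $\delta(\bar a)$ be the set of atomic and negated atomic formulas, in equality and the first $|\bar a|$ symbols, which are true of $\bar a$. Let $\rho(\bar a)$ be the finite function which sends indices $i_1,\ldots,i_k<|\bar a|$ to the truth value of $R(a_{i_1},\ldots,a_{i_k})$.

For $n\geq1$ and a tuple $\bar c$ we define a game $\Gamma(n,\bar c)$. It adapts the difference-free tuples of \cite{HT18}, which correspond to the word $010$, to the word $w=w^{(n)}$. On turn $t$, Player I plays a tuple $\bar a_t$ extending $\bar c$, and Player II replies with a tuple $\bar b_t$ extending $\bar a_t$. Player I wins if, for all $t$,
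\begin{enumerate}[label=(G\arabic*)]
\item $\delta(\bar b_{t-1})\subseteq\delta(\bar a_t)$, when $t>0$;
\item $\rho(\bar b_u)\subseteq\rho(\bar a_t)$ for all $u<t$ with $w_u=w_t$;
\item $\rho(\bar a_u)\not\subseteq\rho(\bar a_t)$ for all $u<t$ with $w_u\neq w_t$.
\end{enumerate}
This is a closed game, so one player has a winning strategy \cite{GS53}. Fix one for each of the countably many games, and let $X$ compute $\alpha_f$, $\mc{M}$, $R$, and the whole sequence of strategies. There are two cases.

\medskip
\noindent\textit{Case 1: Player II wins some $\Gamma(n,\bar c)$.} We show that $\Jn^X_{n+1}(f)\not\subseteq\DgSp^X_{\mc{M}}(R)$. Run the construction of Section \ref{sec:construction} with the following requirement for each partial $X$-computable structure $\mc{N}$, tuple $\bar d$ of length $|\bar c|$, and pair of functionals $\Phi,\Psi$.
\begin{quote}
There is no isomorphism $\varphi\colon\mc{M}\to\mc{N}$ with $\varphi(\bar c)=\bar d$, $\Phi^{\varphi(R)}=\lambda$, and $\Psi^G=\varphi(R)$.
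\end{quote}
Put $\bar y_{-1}=\bar d$. For attempt $r$ in Phase $t$ at stage $s$, the test looks for a tuple $\bar a_t$ in $\mc{M}$ extending $\bar c$, with $|\bar a_t|\geq|\bar y_{t-1}|$, and a tuple $\bar y_t$ in $\mc{N}$ extending $\bar y_{t-1}$. Let $\bar b_t$ be the reply of Player II's strategy to $\bar a_0,\ldots,\bar a_t$. We ask that $\delta(\bar y_t)$, computed in $\mc{N}$, be equal to $\delta(\bar b_t)$. Let $h_t^-\subseteq h_t$ be obtained from $\rho(\bar a_t)\subseteq\rho(\bar b_t)$ by replacing each index with the corresponding entry of $\bar y_t$. We also ask that
\[ \Phi^{h_t^-}(r)=w_t \qquad\text{and}\qquad h_t\subseteq\Psi^{G_s}.\]

Suppose that $r$ advances infinitely often. We have $\delta(\bar b_{t-1})=\delta(\bar y_{t-1})\subseteq\delta(\bar y_t)=\delta(\bar b_t)$ and $|\bar b_{t-1}|\leq|\bar a_t|$, so (G1) holds. If $u<t$ and $w_u=w_t$, then Lemma \ref{lem:verify}(1) gives $h_u\subseteq h_t$, and (G2) follows since $|\bar b_u|\leq|\bar a_t|$. If $w_u\neq w_t$, then $\Phi$ gives different outputs from $h_u^-$ and $h_t^-$, so (G3) holds. Thus Player I has defeated a winning strategy, which is impossible. So Lemma \ref{lem:verify}(2) applies.

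Suppose that $\varphi$ violates the requirement, and let $t$ be the last phase of the uncancelled attempt $r$. Choose a tuple $\bar x$ extending $\bar y_{t-1}$ which includes every element mentioned in the use of $\Phi^{\varphi(R)}(r)$. Let $\bar a_t=\varphi^{-1}(\bar x)$, which extends $\bar c$. Let $\bar b_t$ be Player II's reply, and let $\bar y_t=\varphi(\bar b_t)$. Then $h_t$ is a restriction of the characteristic function of $\varphi(R)$, and these tuples pass the test at all large stages. This is a contradiction. Hence the degree of $G\oplus X\equiv_T\lambda\oplus X$ is in $\Jn^X_{n+1}(f)$ but not in $\DgSp^X_{\mc{M}}(R)$.

\medskip
\noindent\textit{Case 2: Player I wins every $\Gamma(n,\bar c)$.} We build an $X$-computable copy $\mc{N}$ of $\mc{M}$, with an image $S$ of $R$, such that $\deg_T(S\oplus X)\notin\Jn^X_\omega(f)$. There is a requirement for every $n\geq1$ and all $\mc{L}_1,\ldots,\mc{L}_n,\Phi,\Psi$.
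\begin{quote}
If each $\mc{L}_i$ is a copy of $(\omega,<)$ and $F=\bigoplus_i f^{\mc{L}_i}$, then $\Phi^F\neq S$ or $\Psi^S\neq F$.
\end{quote}
Attempts are begun, advanced, and cancelled by the same rules as before. In place of the finite orders we maintain a tuple $\bar m$ from $\mc{M}$, initially empty.

To begin an attempt for a requirement involving $n$ orders, let $\bar c$ be $\bar m$ followed by the least element not in $\bar m$. Replace $\bar m$ by the first move $\bar a_0$ of Player I's strategy in $\Gamma(n,\bar c)$. In Phase $t$, the test looks for complete finite suborders $D^i_t$ of $\mc{L}_i$, containing those previously recorded, such that $g_t=\bigoplus_i f^{D^i_t}$ satisfies
\[ \rho(\bar a_t)\subseteq\Phi^{g_t}\qquad\text{and}\qquad g_t\subseteq\Psi^{\rho(\bar m)}.\]
To advance the attempt, play $\bar b_t=\bar m$ for Player II and replace $\bar m$ by the strategy's answer $\bar a_{t+1}$. This is a legal move: the tuples $\bar c$ of all later live attempts extend $\bar a_t$, and so $\bar m$ extends $\bar a_t$ throughout Phase $t$.

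Suppose that an attempt advances infinitely often, and let $u<t$. If $w_u=w_t$, then $\rho(\bar b_u)\subseteq\rho(\bar b_t)$ by (G2), and so $g_u\subseteq g_t$. Conversely, if $g_u\subseteq g_t$, then $\rho(\bar a_u)$ and $\rho(\bar a_t)$ are both contained in $\Phi^{g_t}$. By (G1) we have $|\bar a_u|\leq|\bar a_t|$, so $\rho(\bar a_u)\subseteq\rho(\bar a_t)$, and $w_u=w_t$ by (G3). This contradicts Theorem \ref{thm:obstruction}. So, as before, each requirement has an uncancelled attempt whose test fails at all large stages.

The tuples $\bar c$ of the uncancelled attempts extend one another, and each is an initial segment of $\bar m$ from the time it is defined. Their union is a bijection $\omega\to\mc{M}$. Let $\mc{N}$ and $S$ be the pullbacks of $\mc{M}$ and $R$ along it. By (G1) the sets $\delta(\bar m)$ only grow, so their union is the atomic diagram of $\mc{N}$, and $\mc{N}$ is $X$-computable. Also $\rho(\bar m)$ converges pointwise to $S$.

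Suppose that a requirement is not met, and let $t$ be the last phase of its uncancelled attempt. Then $\bar m$ extends $\bar a_t$ at all large stages, so $\rho(\bar a_t)\subseteq S=\Phi^F$. Sufficiently long complete initial segments of the $\mc{L}_i$ therefore pass the test at all large stages, a contradiction.
\end{proof}

We close with three questions left open by these results.

\begin{question}
Is there a relation on $(\omega,<)$ whose degree spectrum on a cone is closed under joins and lies strictly between the c.e.\ degrees and the $\Delta^0_2$ degrees?
\end{question}

\begin{question}
Can a degree spectrum on a cone be an upper semilattice without being closed under joins?
\end{question}

\begin{question}
Given $n\geq2$, is there a degree spectrum on a cone whose hierarchy of joins first stabilizes at level $n$?
\end{question}

\end{document}
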